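# One flow suffices: a short proof of the DR/DZ equivalence for the 3-, 4- and 5-spin theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak and Guéré proved that for $r=3,4,5$ an explicit Miura transformation identifies the double ramification hierarchy of Witten's $r$-spin class with the corresponding Dubrovin–Zhang hierarchy. We give a short proof that can be checked by hand. An elementary lemma reduces the theorem to the lowest nontrivial flow. On one side this flow is given by the first three KP equations. On the other it is given by genus-one intersection theory, up to one constant that is forced by one conservation law.

## 1. Introduction

Let $u^1,\dots,u^{r-1}$ be the fields of the double ramification (DR) hierarchy of the $r$-spin theory, and let $w^1,\dots,w^{r-1}$ be those of its Dubrovin–Zhang (DZ) hierarchy.

**Theorem** (Buryak–Guéré [BG, Theorem 1.1]). *For $r=3,4,5$, the Miura transformation*

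$$
\begin{aligned}
r=3:\quad& w^1=u^1,\quad w^2=u^2;\\
r=4:\quad& w^1=u^1+\tfrac{\varepsilon^2}{96}u^3_{xx},\quad w^2=u^2,\quad w^3=u^3;\\
r=5:\quad& w^1=u^1+\tfrac{\varepsilon^2}{60}u^3_{xx},\quad w^2=u^2+\tfrac{\varepsilon^2}{60}u^4_{xx},\quad w^3=u^3,\quad w^4=u^4
\end{aligned}
\tag{1}
$$

*takes the Hamiltonian operator and every Hamiltonian of the DR hierarchy to those of the DZ hierarchy.*

**Previous proofs.** I know of two routes to this theorem.

The original proof [BG] computes the DR Hamiltonian $\bar g_{1,1}$. For $r=5$ its expression has 34 terms and involves Hodge integrals up to genus four. These are evaluated by computer, from Guéré's formula for the product of Witten's class with $\lambda_g$ and the formulas of Chiodo, Mumford and Hain. The result is compared with a Gelfand–Dickey Hamiltonian of similar size. A reconstruction theorem, based on string and dilaton equations, then gives the other Hamiltonians. For $r=3,4$, Buryak and Rossi [BR] had obtained $\bar g_{1,1}$ from their recursion relations.

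The second route is the general DR/DZ equivalence. Blot, Lewański and Shadrin [BLS1] proved it for all semisimple cohomological field theories, building on its reduction to tautological relations in [BDGR1, BDGR2, BGR, BS]. Blot, Sauvaget and Shadrin [BSS] removed semisimplicity by virtual localization, and [BLS2] places these results in a wider framework. This route proves far more than the theorem above. It needs relations among sums over decorated trees, together with the theory that converts them into Miura transformations.

**What is new.** The contribution of this paper is the proof. We compare the flow of $\bar g_{2,0}$, which has at most four dispersive terms, instead of $\bar g_{1,1}$. We evaluate no integral in genus greater than one and use no computer. We also need no DR recursion, no special solution and no computation of the DZ Hamiltonian operator. No result comparing the two hierarchies in positive genus is quoted. The standard facts we use are stated in Section 2.

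**Credit for ideas.** For perturbations of the scalar Hopf equation, it is well known that symmetries and conservation laws are determined by their dispersionless limits [LZ, B2]. Lemma 1 reduces our systems to that case. Buryak, Rossi and Zvonkine [BRZ] used the first nontrivial flow, homogeneity and commutativity to identify a different hierarchy with KP. The genus-one part of the DR hierarchy is known [BDGR1, BDGR2], and Lemma 3 rederives the case we need.

## 2. Definitions and standard facts

Repeated Greek indices are summed from $1$ to $r-1$, and $\eta_{\alpha\beta}=\eta^{\alpha\beta}=\delta_{\alpha+\beta,r}$. Write $u^\alpha_m=\partial_x^mu^\alpha$. Primes also denote $x$-derivatives.

The *differential degree* of a monomial is its total number of $x$-derivatives. A *local functional* $\bar\varphi=\int\varphi$ is a polynomial in the $u^\alpha_m$ modulo constants and total derivatives. It vanishes if and only if its variational derivatives vanish. We identify a flow with the derivation $X$ that commutes with $\partial_x$ and sends $u^\alpha$ to $u^\alpha_t$. Thus
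$$X\bar\varphi=\int\frac{\delta\bar\varphi}{\delta u^\alpha}\,X(u^\alpha).$$

The coefficient of $\varepsilon^k$ has differential degree $k$ in a Hamiltonian. It has differential degree $k+1$ in a flow, and also in a Hamiltonian operator if powers of $\partial_x$ are counted.

### The DR hierarchy

Witten's classes $W_{g,n}(\alpha_1,\dots,\alpha_n)\in H^*(\overline{\mathcal M}_{g,n})$ form a cohomological field theory with metric $\eta$ and unit index $1$. Their complex degree is
$$\frac{(r-2)(g-1)+\sum_i(\alpha_i-1)}{r}.\tag{2}$$
Let $F(u)$ be the genus-zero potential without descendants. Greek subscripts on functions of $u$ denote partial derivatives. The unit axiom gives $F_{1\alpha}=u^{r-\alpha}$.

Label the marked points $0,\dots,n$. For integers $k_i$ with $\sum k_i=0$, the integral
$$\int_{\overline{\mathcal M}_{g,n+1}}\lambda_g\,\mathrm{DR}_g(0,k_1,\dots,k_n)\,\psi_0^q\,W_{g,n+1}(\alpha,\alpha_1,\dots,\alpha_n)\tag{3}$$
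is given by a homogeneous polynomial of degree $2g$ in the $k_i$. Replace each monomial $\prod k_i^{m_i}$ by $\frac{\varepsilon^{2g}}{n!}\int\prod u^{\alpha_i}_{m_i}$, and sum over $g\ge0$, $n\ge2$ and the $\alpha_i$. The result is the Hamiltonian $\bar g_{\alpha,q}$.

By [B1], these Hamiltonians commute with respect to the operator $\eta\partial_x$, and $\bar g_{1,0}=\frac12\int\eta_{\alpha\beta}u^\alpha u^\beta$. By definition, $\bar g_{\alpha,0}|_{\varepsilon=0}=\int F_\alpha$.

In genus one, $\lambda_1^2=0$, and $\lambda_1$ is $\frac1{24}$ times the push-forward of $1$ under the gluing map $\overline{\mathcal M}_{0,m+2}\to\overline{\mathcal M}_{1,m}$. It vanishes on the complement of the compact-type locus. Hain's formula [H, MW] therefore gives
$$\lambda_1\,\mathrm{DR}_1(0,k_1,\dots,k_n)=-\lambda_1\sum_{1\le i<j\le n}k_ik_j\sum_{J\ni i,j}\delta^J_0.\tag{4}$$
Here $\delta_0^J$ is the divisor of curves with a rational tail carrying exactly the points of $J\subset\{0,\dots,n\}$.

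### The DZ hierarchy

Denote its Hamiltonians by $\bar h_{\alpha,q}$ and its operator by $K$. By construction [DZ], it deforms the genus-zero principal hierarchy, whose Hamiltonians are given by the $g=0$ terms of (3). So
$$\bar h_{\alpha,q}\big|_{\varepsilon=0,\,w=u}=\bar g_{\alpha,q}\big|_{\varepsilon=0},\qquad K=\eta\partial_x+O(\varepsilon^2).\tag{5}$$

Like [BG], we start from its description as the Gelfand–Dickey hierarchy [W, FSZ, DZ]:
$$L=\partial_x^r+f_{r-2}\partial_x^{r-2}+\dots+f_0,\qquad \partial_{T_k}L=[(L^{k/r})_+,L].$$
With $s=\sqrt{-r}$ and $k=\alpha+rq$, the normalization is
$$
w^{r-j}=\frac{\operatorname{res}L^{j/r}}{j\,s^{j-1}},\qquad
\bar h_{\alpha,q}=-\frac{r\,s^{2q+1-r-k}}{(k+r)\prod_{i=0}^q(\alpha+ri)}\int\operatorname{res}L^{(k+r)/r}.
$$
The operator $K$ is $s^rK_{\rm GD}$ written in the variables $w$, where
$$\Big[\sum_j\partial_x^{-j-1}\circ\xi_j,\;L\Big]_+=\sum_{i,j}(K_{\rm GD}^{ij}\xi_j)\,\partial_x^i .$$
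Powers of $\varepsilon$ are inserted according to differential degree. The $\bar h_{\alpha,q}$ commute, $\bar h_{1,0}$ generates $\partial_x$, and $\bar h_{2,0}$ generates $\partial_t:=\frac1{2s}\partial_{T_2}$.

Every formal solution $L$ has a KP tau-function, with $\operatorname{res}L^{j/r}=\partial_{T_1}\partial_{T_j}\log\tau$ and $T_1=x$ [D]. Put $G=\log\tau$, and let a subscript $j$ on $G$ denote $\frac1j\partial_{T_j}$. The first three KP equations are (see e.g. [K, §4])
$$
\begin{aligned}
G_{22}&=G_{13}-\tfrac12G_{11}^2-\tfrac1{12}G_{1111},\\
G_{23}&=G_{14}-G_{11}G_{12}-\tfrac16G_{1112},\\
G_{24}&=G_{15}-G_{11}G_{13}-\tfrac12G_{12}^2-\tfrac14G_{1113}
+\tfrac18G_{111}^2+\tfrac1{12}G_{11}G_{1111}+\tfrac1{120}G_{111111}.
\end{aligned}
\tag{6}
$$

### Weights

Give $u^\alpha$ and $w^\alpha$ weight $r+1-\alpha\ge2$. Give $\partial_x$ weight $1$ and $\varepsilon$ weight $0$. Then
$$\operatorname{wt}\bar g_{\alpha,q}=\operatorname{wt}\bar h_{\alpha,q}=r+1+\alpha+rq,\qquad \operatorname{wt}K^{\alpha\beta}=r+1-\alpha-\beta.\tag{7}$$
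Indeed, by (2), the integrand of (3) has degree $3g-2+n$ exactly when
$$2g+\sum_i(r+1-\alpha_i)=r+1+\alpha+rq.$$
On the DZ side, $L$ is homogeneous if $\operatorname{wt}f_i=r-i$, and (7) follows from the formulas above. In particular, all Hamiltonians are polynomial. The transformation (1) preserves weights.

## 3. One flow determines all Hamiltonians

Use (1) to write the DZ hierarchy in the variables $u$. Let $X$ be the DR flow of $\bar g_{2,0}$ and $Y$ the DZ flow of $\bar h_{2,0}$. By (5) they have the same dispersionless limit
$$X_0:\quad u^\alpha_t=\partial_x(\eta^{\alpha\beta}H_\beta),\qquad H:=F_2 .$$

**Lemma 1.** *If a local functional $\bar\varphi$ is homogeneous of positive differential degree and $X_0\bar\varphi=0$, then $\bar\varphi=0$.*

*Proof.* Write $X_0$ as $u_t=M(u)u_x$.

*Step 1: there is a point where the eigenvalues of $M$ are distinct and each has nonzero derivative along its own eigenvector.*

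This property is independent of coordinates. At $\varepsilon=0$ the $u^\alpha$ and the $f_i$ are related by an invertible triangular polynomial map, so we may use the coefficients of $\ell(z)=z^r+f_{r-2}z^{r-2}+\dots+f_0$. Since $(L^{2/r})_+=\partial_x^2+\frac2rf_{r-2}$, the dispersionless Lax equation is
$$s\,\ell_t=z\,\ell_x-\tfrac1r(f_{r-2})_x\,\ell_z .$$
Thus $M$ is multiplication by $z/s$ on $\mathbb C[z]/(\ell_z)$.

Take $\ell=z^r-rz$, which is allowed because $r\ge3$. The roots $z_i$ of $\ell_z$ are the $(r-1)$-st roots of unity. The eigenvalues $z_i/s$ are distinct, with eigenvectors $\ell_z/(z-z_i)$. Differentiating the equation $\ell_z(z_i)=0$ along the $i$-th eigenvector gives
$$\dot z_i=-\frac{\ell_{zzz}(z_i)}{2\ell_{zz}(z_i)}=-\frac{r-2}{2z_i}\ne0 .$$

*Step 2: reduction to one field.*

Choose coordinates $v^i$, affine in $u$ and centred at this point, in which $M(0)=\operatorname{diag}(\sigma_i)$. The derivative of the $i$-th eigenvalue along the $v^i$-axis is $\theta_i:=\frac{\partial M^i_i}{\partial v^i}(0)$, so $\theta_i\neq0$.

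The flow still has the form $v^j_t=\partial_xP^j(v)$, with $M^j_i=\partial P^j/\partial v^i$. Put $E_i=\delta\bar\varphi/\delta v^i$. Vary the identity $\int\sum_jE_j\,\partial_xP^j=0$ and use the symmetry of the second variation of $\bar\varphi$. This gives
$$X_0E_i=\sum_jM^j_i\,\partial_xE_j.\tag{8}$$

Suppose that some $E_i$ is nonzero. Let $E_i^{[n]}$ denote the part of $E_i$ of polynomial degree $n$ in the variables $v^j_m$, $m\ge0$. Take the least $n$ for which some $E_i^{[n]}\ne0$. Then $n\ge1$, because the $E_i$ have positive differential degree.

The part of (8) of degree $n$ is $Z_iE_i^{[n]}=0$, where
$$Z_i=\sum_{j\ne i}\sum_{m\ge0}(\sigma_j-\sigma_i)\,v^j_{m+1}\frac{\partial}{\partial v^j_m}.$$
It follows that $E_i^{[n]}$ involves only $v^i$ and its derivatives. Otherwise, take $j\neq i$ and the largest $m$ such that $v^j_m$ occurs in $E_i^{[n]}$. The coefficient of $v^j_{m+1}$ in $Z_iE_i^{[n]}$ would then be nonzero.

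Fix $i$ with $e:=E_i^{[n]}\ne0$, and write $v_m=v^i_m$. Take the part of (8) of degree $n+1$, and set $v^j_m=0$ for all $j\ne i$ and all $m$. This kills $Z_iE_i^{[n+1]}$ and every $\partial_xE_j^{[n]}$ with $j\ne i$. After division by $\theta_i$, what remains is
$$\sum_{m\ge0}\big(\partial_x^m(v_0v_1)-v_0v_{m+1}\big)\frac{\partial e}{\partial v_m}=0.\tag{9}$$

*Step 3: equation (9) is impossible.*

By the Leibniz rule, the operator in (9) is $v_1N+R$, where
$$N=v_1\frac{\partial}{\partial v_1}+\sum_{m\ge2}(m+1)v_m\frac{\partial}{\partial v_m},\qquad
R=\sum_{m\ge3}\sum_{j=2}^{m-1}\binom mj v_jv_{m+1-j}\frac{\partial}{\partial v_m}.$$
Both $N$ and $R$ preserve the degree in $v_1$. So (9) implies that $N$ kills the part of $e$ of highest degree in $v_1$. But $N$ multiplies each monomial of positive differential degree by a positive integer. This is a contradiction. ∎

**Corollary 2.** *If $X-Y=O(\varepsilon^m)$, then $\bar g_{\alpha,q}-\bar h_{\alpha,q}=O(\varepsilon^m)$ for all $\alpha,q$. In particular, if $X=Y$, then all Hamiltonians agree.*

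*Proof.* Commutativity within each hierarchy gives $X\bar g_{\alpha,q}=0$ and $Y\bar h_{\alpha,q}=0$. Hence
$$X(\bar g_{\alpha,q}-\bar h_{\alpha,q})=-(X-Y)\bar h_{\alpha,q}.\tag{10}$$
Suppose that the difference has lowest nonzero term $\varepsilon^k\bar\varphi$ with $k<m$. Then $k\ge1$ by (5), and $X_0\bar\varphi=0$ by (10). This contradicts Lemma 1. ∎

## 4. The two flows

List the fields in order of increasing weight $2,3,4,5$:
$$(a,b,c,d)=(u^{r-1},u^{r-2},u^{r-3},u^{r-4}),\qquad (A,B,C,D)=(w^{r-1},w^{r-2},w^{r-3},w^{r-4}).$$
Only the first $r-1$ letters of each list are present. The others are set to zero.

### The DZ flow

We have $G_{1j}=s^{j-1}w^{r-j}$ for $j<r$, and $G_{1r}=0$. Hence $w^{r-j}_t=s^{-j}\partial_xG_{2j}$. By (6) and $s^2=-r$, the flow $Y$ consists of the first $r-1$ of the equations
$$
\begin{aligned}
A_t&=B',\\
B_t&=\Big(C+\frac{A^2}{2r}+\frac{\varepsilon^2}{12r}A''\Big)',\\
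C_t&=\Big(D+\frac{AB}{r}+\frac{\varepsilon^2}{6r}B''\Big)',\\
D_t&=\Big(\frac{AC}5+\frac{B^2}{10}+\varepsilon^2\Big(\frac{C''}{20}+\frac{A'^2}{200}+\frac{AA''}{300}\Big)+\frac{\varepsilon^4}{3000}A^{(4)}\Big)'.
\end{aligned}
\tag{11}
$$
The last equation occurs only for $r=5$. We call the expression under the outer derivative the *flux* of the corresponding field.

### The DR flow

Put $\Theta=\eta^{\beta\gamma}F_{\beta\gamma}$.

**Lemma 3.** *The coefficient of $\varepsilon^2$ in $\bar g_{2,0}$ is*
$$-\frac1{48}\int\frac{\partial}{\partial u^2}\big(F_{\beta\gamma\mu}\,\eta^{\mu\nu}\,\Theta_\nu\big)\,u^\beta_xu^\gamma_x.$$

*Proof.* Insert (4) into (3), and apply the splitting axiom on $\delta_0^J$. The points $i,j$ give the factor $-\frac12u_x^\beta u_x^\gamma$, with $\frac12$ because the pair is unordered. Ignore the point $0$ for the moment and sum over the remaining points. The rational tail gives $F_{\beta\gamma\mu}$, and the node gives $\eta^{\mu\nu}$. The genus-one component carries $\lambda_1$, so by the loop axiom it gives $\frac1{24}\Theta_\nu$. The point $0$ has index $2$ and may lie on either component, so it differentiates the product with respect to $u^2$. ∎

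Everything in this formula can be read from (11). At $\varepsilon=0$, the flux of $u^{r-\alpha}$ is $H_\alpha$, which determines the homogeneous polynomial $H$. Since $F_{1,r-1}=u^1$, the function $\Theta$ equals $2u^1$, $2u^1+H_2$ and $2u^1+2H_3$ for $r=3,4,5$ respectively. With $V=\eta^{\mu\nu}\Theta_\nu\,\partial/\partial u^\mu$, we obtain:

| $r$ | $H$ | $\Theta$ | $V$ |
|---|---|---|---|
| 3 | $\frac12b^2+\frac1{18}a^3$ | $2b$ | $2\partial_a$ |
| 4 | $bc+\frac18a^2b$ | $3c+\frac18a^2$ | $3\partial_a+\frac14a\,\partial_c$ |
| 5 | $bd+\frac12c^2+\frac1{10}(a^2c+ab^2)$ | $4d+\frac25ab$ | $4\partial_a+\frac25a\,\partial_c+\frac25b\,\partial_d$ |

In each case $\Theta$ is independent of $u^2$, which is $a$, $b$, $c$ respectively. So the density in Lemma 3 is $-\frac1{48}V(H_{\beta\gamma})u^\beta_xu^\gamma_x$. For $r=3,4,5$, the expression $V(H_{\beta\gamma})u^\beta_xu^\gamma_x$ equals
$$\tfrac23a'^2,\qquad \tfrac32a'b',\qquad \tfrac85a'c'+\tfrac45b'^2+\tfrac2{25}aa'^2 .$$

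A genus-$g$ term of $\bar g_{2,0}$ has $2g$ derivatives and at least two fields. Its weight is $r+3$, so $2g+4\le r+3$. Thus the only possible term with $g\ge2$ is a multiple of $\int(a'')^2$, for $r=5$. We have shown that, for some constant $\kappa$,
$$
\bar g_{2,0}=\int H+
\begin{cases}
-\frac{\varepsilon^2}{72}\int a'^2,& r=3,\\[3pt]
-\frac{\varepsilon^2}{32}\int a'b',& r=4,\\[3pt]
-\varepsilon^2\int\big(\frac{a'c'}{30}+\frac{b'^2}{60}+\frac{aa'^2}{600}\big)+\frac{\kappa\varepsilon^4}2\int (a'')^2,& r=5.
\end{cases}
\tag{12}
$$

## 5. Proof of the theorem

We first show that $X=Y$. In all three cases $A=a$ and $B=b$, and (12) gives $a_t=b'$, the first equation of (11).

**The case $r=3$.** The other equation of $X$ is $b_t=\big(\frac{a^2}6+\frac{\varepsilon^2}{36}a''\big)'$, as in (11).

**The case $r=4$.** The other equations of $X$ are
$$b_t=\Big(c+\frac{a^2}8+\frac{\varepsilon^2}{32}a''\Big)',\qquad c_t=\Big(\frac{ab}4+\frac{\varepsilon^2}{32}b''\Big)'.$$
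The substitution $C=c+\frac{\varepsilon^2}{96}a''$ turns them into (11), because $\frac1{32}-\frac1{96}=\frac1{48}$ and $\frac1{32}+\frac1{96}=\frac1{24}$.

**The case $r=5$.** The other equations of $X$ are
$$b_t=\Big(c+\frac{a^2}{10}+\frac{\varepsilon^2}{30}a''\Big)',\qquad c_t=\Big(d+\frac{ab}5+\frac{\varepsilon^2}{30}b''\Big)',$$
$$d_t=\Big(\frac{ac}5+\frac{b^2}{10}+\varepsilon^2\Big(\frac{c''}{30}+\frac{a'^2}{600}+\frac{aa''}{300}\Big)+\kappa\varepsilon^4a^{(4)}\Big)'.$$
Put $C=c+\frac{\varepsilon^2}{60}a''$ and $D=d+\frac{\varepsilon^2}{60}b''$. The equations for $B$ and $C$ in (11) follow at once. The flux of $D$ under $X$ is
$$
\begin{aligned}
&\frac{ac}5+\frac{b^2}{10}+\varepsilon^2\Big(\frac{c''}{20}+\frac{a'^2}{200}+\frac{aa''}{150}\Big)+\Big(\kappa+\frac1{1800}\Big)\varepsilon^4a^{(4)}\\
&\qquad=\frac{AC}5+\frac{B^2}{10}+\varepsilon^2\Big(\frac{C''}{20}+\frac{A'^2}{200}+\frac{AA''}{300}\Big)+\Big(\kappa-\frac1{3600}\Big)\varepsilon^4A^{(4)}.
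\end{aligned}
$$
This agrees with (11), except possibly in the last coefficient. So $X-Y$ kills $a,b,c$, and
$$(X-Y)(d)=\omega\,\varepsilon^4a^{(5)},\qquad \omega:=\kappa-\tfrac1{3600}-\tfrac1{3000}.$$

We now show that $\omega=0$. By Corollary 2, $\bar g_{3,0}-\bar h_{3,0}=O(\varepsilon^4)$. Its $\varepsilon^4$-coefficient has weight $9$ and four derivatives, so the fields in each monomial have total weight $5$. Since $\int d^{(4)}=0$, this coefficient is $\rho\int a^{(4)}b$ for some constant $\rho$.

At $\varepsilon=0$ we have $\delta\bar h_{3,0}/\delta d=F_{31}=c$. Also,
$$X_0\int a^{(4)}b=\int b^{(5)}b+\int a^{(4)}\Big(c+\frac{a^2}{10}\Big)'=-\int a^{(5)}\Big(c+\frac{a^2}{10}\Big).$$
The $\varepsilon^4$-coefficient of (10) for $(\alpha,q)=(3,0)$ therefore reads
$$\rho\int a^{(5)}\Big(c+\frac{a^2}{10}\Big)=\omega\int a^{(5)}c .$$
The functional $\int a^2a^{(5)}$ is nonzero, since its variational derivative is $-10a'a^{(4)}-20a''a'''$. The cubic terms thus give $\rho=0$, and then the quadratic terms give $\omega=0$.

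**The Hamiltonians.** We have proved $X=Y$ in all three cases. By Corollary 2, $\bar g_{\alpha,q}=\bar h_{\alpha,q}$ for all $\alpha$ and $q$.

**The operator.** Let $K_u$ be the operator $K$ written in the variables $u$, and put $\Delta=K_u-\eta\partial_x$. By (1) and (5), $\Delta=O(\varepsilon^2)$, so every term of $\Delta$ has differential degree at least $3$. By (7), every entry of $\Delta$ has weight at most $r-1\le4$. Fields have weight at least $2$, so $\Delta$ has constant coefficients.

The functional $\bar h_{1,0}=\bar g_{1,0}=\frac12\int\eta_{\alpha\beta}u^\alpha u^\beta$ generates $\partial_x$ with respect to both operators. Hence
$$\sum_\beta\Delta^{\alpha\beta}u^{r-\beta}=0\quad\text{for every }\alpha.$$
The variables $u^\gamma_m$ are linearly independent, so $\Delta=0$. This proves the theorem. ∎

**Remark (a check, not used in the proof).** The argument yields the genus-two constant $\kappa=\frac{11}{18000}$. The computer calculation of $\bar g_{1,1}$ for $r=5$ in [BG] contains the terms
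$$\varepsilon^4\int c\,\Big(\tfrac7{1200}aa^{(4)}+\tfrac{17}{1200}a'a'''+\tfrac{71}{7200}(a'')^2\Big).$$
Setting $c=1$ and integrating by parts gives $\frac{11}{7200}\varepsilon^4\int(a'')^2$. By the dilaton equation, this coefficient should be $5\cdot\frac\kappa2$, and it is.
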